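\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\ex{{\rm ex}}

\title{Extremal numbers for odd cycles, an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi and Gunderson determined, for every $n$ and $k$, all largest $C_{2k+1}$-free
graphs on $n$ vertices. They relied on Kopylov's theorem on long cycles and on Brandt's
theorem on weakly pancyclic graphs. We give a short proof of their full result which
uses no outside theorem and no block decomposition. It consists of removing, one at a
time, vertices of small degree that lie off a longest cycle.
\end{abstract}

\section{Introduction, Tur\'an numbers known for every $n$}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. The
\emph{Tur\'an number} $\ex(n;F)$ is the largest number of edges of an $F$-free graph of
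order $n$, and the graphs attaining it are called \emph{extremal}. All graphs here are
finite and simple. We write $e(G)$ for the number of edges, $d(v)$ for the degree of $v$,
and $T_{n,2}$ for $K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$, the only bipartite graph of
order $n$ with at least $\lfloor n^2/4\rfloor$ edges. The \emph{circumference} of a graph
is the length of its longest cycle.

Mantel~\cite{Mantel} showed that $\ex(n;C_3)=\lfloor n^2/4\rfloor$. For a longer odd
cycle, $T_{n,2}$ is the only extremal graph when $n$ is large, by a theorem of
Simonovits~\cite{Sim}. The value of $\ex(n;C_{2k+1})$ for all $n$ goes back to
Bondy~\cite{BondyPan,BondyLarge}, Woodall~\cite{Woodall72} and Bollob\'as~\cite{Bol}.
The complete list of extremal graphs is due to F\"uredi and Gunderson~\cite{FG}.

The argument in~\cite{FG} is brief because it starts from two substantial results. One is
Kopylov's theorem~\cite{Kopylov} on $2$-connected graphs of bounded circumference,
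with its case of equality. The other is Brandt's theorem~\cite{Brandt} that a dense
non-bipartite graph has cycles of all lengths up to its circumference, which in turn
rests on work of H\"aggkvist, Faudree and Schelp~\cite{HFS}. These results identify the
possible blocks of an extremal graph, and the blocks are then compared in pairs.

The proof below needs neither theorem, and connectivity plays no part in it. Counting the
edges inside and outside a longest cycle separately is Bondy's method~\cite{BondyLarge},
developed further by Ma and Ning~\cite{MaNing}. What we add is a vertex-by-vertex form of
the outside count. It is accurate enough to be set directly against the edges missing
inside the cycle, and its cases of equality give the extremal graphs. References are
given for credit only.

\section{The theorem, four kinds of extremal graphs}

Fix $k\ge 2$. For $n\le 2k$ the complete graph is $C_{2k+1}$-free, and $T_{n,2}$ is
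$C_{2k+1}$-free for every $n$. There are two more constructions.

Let $B(a,b)$ be the union of a $K_a$ and a $K_b$ having exactly one common vertex. For
$2k+1\le n\le 4k-1$ the graph $B(2k,n-2k+1)$ has $n$ vertices and circumference $2k$.
Its number of edges is
$$
 g(n):=\binom{2k}{2}+\binom{n-2k+1}{2}.
$$
Let $H(n,k)$ consist of a clique of $k$ vertices, an independent set of $n-k$ vertices,
and all edges between the two. Every cycle in it has at least half of its vertices in
the clique, so it is $C_{2k+1}$-free. Expanding both sides gives
\begin{equation}\label{eq:compare}
 g(n)-\frac{n^2}{4}=\frac{(4k-n)(4k-n-2)}{4},\qquad
 g(n)-e(H(n,k))=\binom{3k-n}{2},
\end{equation}
where $\binom x2=x(x-1)/2$ for every integer $x$. Hence $g(n)>\lfloor n^2/4\rfloor$ for
$n\le 4k-3$, and $g(n)=\lfloor n^2/4\rfloor$ for $n\in\{4k-2,4k-1\}$. Also,
$e(H(n,k))=g(n)$ for $n\in\{3k-1,3k\}$.

\begin{theorem}[F\"uredi and Gunderson~\cite{FG}]\label{th:main}
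Let $k\ge2$ and $n\ge 1$. Then $\ex(n;C_{2k+1})=f(n)$, where
$$
f(n):=\begin{cases}
 \binom n2 & \text{if } n\le 2k,\\
 g(n) & \text{if } 2k+1\le n\le 4k-1,\\
 \lfloor n^2/4\rfloor & \text{if } n\ge 4k-2.
\end{cases}
$$
The extremal graphs are exactly the following: $K_n$ if $n\le 2k$; $B(2k,n-2k+1)$ if
$2k+1\le n\le 4k-1$; $H(n,k)$ if $n\in\{3k-1,3k\}$; and $T_{n,2}$ if $n\ge 4k-2$.
\end{theorem}

In particular, $4k$ is the least order from which on $T_{n,2}$ is the only extremal graph.

\section{Three lemmas on longest cycles}

A vertex off a longest cycle $C$ is never adjacent to two consecutive vertices of $C$,
since it could be inserted between them. Our first lemma extends this observation by a
classical argument, of a kind going back to Dirac~\cite{Dirac}.

\begin{lemma}\label{le:vertex}
Let $C$ be a longest cycle of $G$, of length $c$, and suppose that $r\ge1$ vertices lie
off $C$. Then one of these vertices has degree at most $\max\{c/2,\,r\}$.
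\end{lemma}

\begin{proof}
Let $R$ be the set of vertices off $C$. If no edge joins $C$ to $R$, any vertex of $R$
will do. Otherwise take a path $uy_1\dots y_p$ with $u\in V(C)$ and $y_1,\dots,y_p\in R$,
where $p\ge1$ is as large as possible. Then $y_p$ has at most $p-1$ neighbors in $R$. If
it has no neighbor on $C$ other than $u$, then $d(y_p)\le p\le r$.

Suppose that $y_p$ has a neighbor $w\ne u$ on $C$. Each of the two arcs of $C$ between
$u$ and $w$ has at least $p+1$ edges, since it can be replaced by $uy_1\dots y_pw$. So
all such neighbors $w$ lie on the arc of $c-2p-1$ vertices that remains after deleting
$u$ and the $p$ vertices on either side of it. No two of them are consecutive, so there
are at most $c/2-p$ of them. Thus $d(y_p)\le (p-1)+1+(c/2-p)=c/2$.
\end{proof}

The next lemma handles graphs of circumference at most $2k$. Its statement follows from
the results of Woodall~\cite{Woodall76} and Kopylov~\cite{Kopylov}; our point is that it
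has a direct proof. The bound on degree sums used in that proof is Ore's~\cite{Ore}.

\begin{lemma}\label{le:short}
If $G$ has $n$ vertices and circumference $c$, where $3\le c<n$, then
$$
 e(G)\le \binom c2+\binom{n-c+1}{2}.
$$
If equality holds, then either $G=B(c,n-c+1)$, or $c=2h$ is even, $n\in\{3h-1,3h\}$ and
$G=H(n,h)$.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle and $G_0$ the subgraph induced by its vertices. Put $r=n-c$
and $h=\lfloor c/2\rfloor$. Choose a vertex $x$ off $C$ with the largest number of
neighbors on $C$, and call this number $q$. Then $q\le h$.

If $q\le1$, then $e(G)\le\binom c2+r+\binom r2$, which is the required bound. In case of
equality both $G_0$ and $G-V(C)$ are complete, and every vertex off $C$ has one neighbor
on $C$. This neighbor is the same for all of them, or else there is a cycle of length
$c+2$. So $G=B(c,r+1)$. From now on let $q\ge2$.

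\smallskip
\emph{The edges inside.} Orient $C$, write $a^+$ for the successor of $a$, and let $S$ be
the set of successors of the $q$ neighbors of $x$ on $C$. Given two such neighbors $a$
and $b$, go forward along $C$ from $a^+$ to $b$, then through $x$ to $a$, then backward
along $C$ to $b^+$. This is a path $z_0z_1\dots z_c$ through $x$ and all of $V(C)$. For
$1\le i\le c$, at most one of $z_0z_i$ and $z_{i-1}z_c$ is an edge, because there is no
cycle of length $c+1$. So the degrees of $a^+$ and $b^+$ in $G_0$ add up to at most $c$.
Averaging over all pairs, the degrees in $G_0$ of the vertices of $S$ add up to at most
$qc/2$. Therefore
\begin{equation}\label{eq:in}
 e(G_0)\le\binom{c-q}{2}+\frac{qc}{2}=\binom c2-\binom q2-q\Bigl(\frac c2-q\Bigr).
\end{equation}

\emph{The other edges.} Deleting a vertex off $C$ leaves $C$ a longest cycle. So by
Lemma~\ref{le:vertex} we can delete vertices $x_r,x_{r-1},\dots,x_1$ off $C$, in this
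order, so that the degree $d_t$ of $x_t$ in the graph $G_t$ induced by
$V(C)\cup\{x_1,\dots,x_t\}$ is at most $\max\{h,t\}$. By the choice of $q$ we also have
$d_t\le q+t-1$. Thus $d_t-t\le\min\{q-1,h-t\}$ for $t<h$, and $d_t-t\le0$ for $t\ge h$.
It follows that
\begin{equation}\label{eq:out}
 \sum_{t=1}^r(d_t-t)\le\sum_{t=1}^{h-1}\min\{q-1,h-t\}=\binom q2+(q-1)(h-q).
\end{equation}
Adding \eqref{eq:in} and \eqref{eq:out}, and using $h\le c/2$, we get
$$
 e(G)=e(G_0)+\sum_{t=1}^r d_t\le\binom c2+\binom{r+1}{2}-\Bigl(\frac c2-q\Bigr).
$$
Since $q\le c/2$, the bound follows.

\smallskip
\emph{Equality.} In this case $c=2h$, $q=h\ge2$, and both \eqref{eq:in} and
\eqref{eq:out} are equalities. By the first, $K:=V(C)\setminus S$ is a clique, $S$ is
independent, and $h^2$ edges of $G_0$ meet $S$. So $G_0=H(2h,h)$ with clique $K$. By the
second, $r\ge h-1$ and $d_t=\max\{h,t\}$ for all $t\le r$.

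Suppose that $1\le t\le r$ and $G_{t-1}=H(2h+t-1,h)$ with clique $K$. In this graph a
vertex outside $K$ is joined to any other vertex by a path on $2h$ vertices: alternate
between the independent set and $K$, using one edge inside $K$ if both ends are outside
$K$. The vertex $x_t$ has at least two neighbors in $G_{t-1}$ and lies on no cycle of
length $2h+1$, so all these neighbors are in $K$. As $d_t=\max\{h,t\}$, we conclude that
$t\le h$ and $G_t=H(2h+t,h)$ with clique $K$. By induction $G=H(n,h)$ and
$r\in\{h-1,h\}$.
\end{proof}

The last lemma handles larger circumference, and takes the place of Brandt's theorem.
Its Hamiltonian case follows a known proof of Bondy's pancyclicity
theorem~\cite{BondyPan}. The idea of running an induction according to whether there is a
cycle of length $n-1$ is usually credited, as far as we recall, to Thomassen.

\begin{lemma}\label{le:long}
Let $G$ be a $C_{2k+1}$-free graph with $n$ vertices, at least $\lfloor n^2/4\rfloor$
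edges, and circumference $c\ge\max\{2k+1,\,n/2\}$. Then $G=T_{n,2}$.
\end{lemma}

\begin{proof}
We use induction on $n$. The hypotheses force $n\ge c\ge 2k+2$, so there is nothing to
prove for smaller $n$.

Suppose first that $c=n$ and that $G$ has no cycle of length $n-1$. Let $v_1\dots v_n$ be
a Hamiltonian cycle, with indices modulo $n$. For $0\le s\le n$ let $m_s$ be the number
of indices $i$ for which $v_iv_{i+s}$ is an edge. Then $m_0=m_n=0$ and
$\sum_s m_s=2e(G)$. If $1\le s\le n-2$, then $v_iv_{i+s}$ and $v_{i+1}v_{i+s+2}$ are not
both edges, for otherwise
$$
 v_{i+1}v_{i+2}\dots v_{i+s}\;v_iv_{i-1}\dots v_{i+s+2}\;v_{i+1}
$$
is a cycle of length $n-1$. Hence $m_s+m_{s+1}\le n$, and this is trivially true for
$s=0$ and $s=n-1$ as well. For odd $n$ we obtain
$2e(G)=m_1+\dots+m_{n-1}\le n(n-1)/2<2\lfloor n^2/4\rfloor$, a contradiction. For even
$n$, the $n$ inequalities add up to $4e(G)\le n^2$, so all of them are equalities. Then
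$m_s=0$ for even $s$ and $m_s=n$ for odd $s$, that is, $G=T_{n,2}$.

In the remaining cases there is a vertex $v$ with $d(v)\le n/2$ such that $G-v$ has
circumference at least $\max\{2k+1,(n-1)/2\}$. If $c<n$, it is supplied by
Lemma~\ref{le:vertex}. If $c=n$, take the vertex $v$ missed by a cycle
$w_1\dots w_{n-1}$. It is adjacent to at most one of $w_i$ and $w_{i+2k-1}$ for each $i$
modulo $n-1$, so $d(v)\le(n-1)/2$.

Now $e(G-v)\ge\lfloor n^2/4\rfloor-\lfloor n/2\rfloor=\lfloor (n-1)^2/4\rfloor$, and so
$G-v=T_{n-1,2}$ by induction. Both classes of this graph have at least $k$ vertices, so
any two vertices from different classes are joined by a path on $2k$ vertices.
Consequently all neighbors of $v$ lie in one class. Thus $G$ is bipartite, and
$G=T_{n,2}$.
\end{proof}

\section{The proof of Theorem~\ref{th:main}}

We have seen that the listed graphs are $C_{2k+1}$-free and have $f(n)$ edges. It remains
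to show that every $C_{2k+1}$-free graph $G$ with $n$ vertices and $e(G)\ge f(n)$ is on
the list. We use induction on $n$. The case $n\le 2k$ is clear, so let $n\ge 2k+1$.

By induction $e(G-v)\le f(n-1)$ for every vertex $v$, so the minimum degree $\delta$ of
$G$ is at least $f(n)-f(n-1)$. This difference is $n-2k$ for $n\le 4k-1$, and
$\lfloor n/2\rfloor$ for $n\ge4k$. Since $e(G)\ge\lfloor n^2/4\rfloor\ge n$, the graph has
a cycle. Its circumference $c$ is at least $\delta+1$, because an end of a longest path
has all its neighbors on that path. Hence
\begin{equation}\label{eq:c}
 c\ge n-2k+1\quad\text{if } n\le 4k-1,\qquad\qquad c>n/2\quad\text{if } n\ge 4k.
\end{equation}

Suppose that $c\ge 2k+1$. Then $c>n/2$ in both ranges of $n$, and Lemma~\ref{le:long}
gives $G=T_{n,2}$. So $f(n)\le\lfloor n^2/4\rfloor$, and $n\ge 4k-2$ by
\eqref{eq:compare}.

Suppose that $c\le 2k$. Then \eqref{eq:c} shows that $n\le 4k-1$ and $n-c+1\le 2k$. By
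Lemma~\ref{le:short},
$$
 g(n)\le e(G)\le\binom c2+\binom{n-c+1}{2}
 =g(n)-(2k-c)\bigl(2k-(n-c+1)\bigr)\le g(n).
$$
So equality holds in Lemma~\ref{le:short}, and one of $c$ and $n-c+1$ equals $2k$. If
$G=B(c,n-c+1)$, this says that $G=B(2k,n-2k+1)$. Otherwise $c=2h$, $n\in\{3h-1,3h\}$ and
$G=H(n,h)$. Here $n-c+1\le h+1<c\le 2k$, so $c=2k$ and $h=k$. In both cases $G$ is on the
list. \qed

\end{document}
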